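\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\DC}{\textsc{Defective Coloring}}
\newcommand{\LO}{\textsc{Link Orientation}}
\newcommand{\TC}{\textsc{Triple Cover}}
\newcommand{\BP}{\textsc{Bin Packing}}
\newcommand{\D}{\ensuremath{\Delta^*}}
\newcommand{\C}{\ensuremath{\chi_{\mathrm d}}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\iso}{\operatorname{iso}}

\title{Defective Coloring: Tight Bounds on Cographs\\ and Hardness on Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\DC\ asks whether the vertices of a graph can be split into $\C$ classes, each inducing a graph of maximum degree at most $\D$. Belmonte, Lampis and Mitsou proved that on $n$-vertex cographs the problem is NP-hard and solvable in time $n^{O(n^{4/5})}$. We determine the right exponent: the problem can be solved in time $2^{O(n^{2/3})}$, and under the Exponential Time Hypothesis (ETH) it cannot be solved in time $2^{o(n^{2/3})}$. We also prove that it is W[1]-hard on cographs for each of the parameters $\C$ and $\D$. For the latter we give an $n^{O((\D)^2)}$ algorithm. Under the ETH, this algorithm and the known $n^{O(\C)}$ algorithm are optimal up to constant factors in the exponent.

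We then turn to a question of Havet, Kang and Sereni. We prove that \DC\ is NP-complete on proper interval graphs for every fixed $\C\ge 2$, and on interval graphs for every fixed $\D\ge 1$.
\end{abstract}

\noindent\textbf{Keywords:} Defective Coloring, Cographs, Interval Graphs, Exponential Time Hypothesis

\section{Introduction}

An instance of \DC, also called \textsc{Improper Coloring}, consists of a graph and two integers $\C,\D$. The task is to color the vertices with $\C$ colors so that no vertex shares its color with more than $\D$ of its neighbors. Taking $\D=0$ gives \textsc{Graph Coloring}. The notion goes back to \citet{AJ85} and \citet{CCW86}, and it is used to model frequency assignment when some interference is acceptable \citep{HKS09}. See \citet{Wood18} for a survey.

We are interested in classes of perfect graphs, where the case $\D=0$ is easy. The closest earlier work is that of \citet{BLM22}. They proved that \DC\ is NP-hard on cographs, and that it is NP-hard on split graphs, hence on chordal graphs, for every fixed $\C\ge2$ and for every fixed $\D\ge1$. For cographs they gave algorithms with running times $n^{O(\C)}$, $n^{O((\D)^4)}$ and $n^{O(n^{4/5})}$. They asked whether the last bound can be improved, and whether the first two can be replaced by FPT algorithms. They also repeated the question of \citet{HKS09} on the complexity of the problem on interval and proper interval graphs.

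Other work has concentrated on structural parameters. \citet{BLM20} proved W[1]-hardness for treewidth and tree-depth, and \citet{LV23} obtained tight bounds for these parameters. \citet{BKS25} took up the question of whether the problem is FPT for modular-width or clique-width combined with one of $\C,\D$. They gave FPT algorithms for special cases, including complete multipartite graphs parameterized by the number of parts. The variant that bounds the size of monochromatic components is solvable in linear time on proper interval graphs \citep{DPR12}, which covers the case $\D=1$ on this class. As far as we know, the questions above have remained open and the bounds for cographs have not been improved.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Setting} & \textbf{Previously} & \textbf{This paper}\\
\hline
Cographs & time $n^{O(n^{4/5})}$ & time $2^{O(n^{2/3})}$ (Theorem \ref{thm:subexp})\\
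 & NP-hard & no $2^{o(n^{2/3})}$ (Theorem \ref{thm:eth})\\
\hline
Cographs, parameter $\D$ & time $n^{O((\D)^4)}$ & time $n^{O((\D)^2)}$ (Theorem \ref{thm:xp})\\
 & & W[1]-hard, no $n^{o((\D)^2)}$ (Theorem \ref{thm:wdef})\\
\hline
Cographs, parameter $\C$ & time $n^{O(\C)}$ & W[1]-hard, no $n^{o(\C)}$ (Theorem \ref{thm:wcol})\\
\hline
Interval, fixed $\D\ge1$ & open & NP-complete (Theorem \ref{thm:interval})\\
\hline
Proper interval, fixed $\C\ge2$ & open & NP-complete (Theorem \ref{thm:proper})\\
\hline
\end{tabular}
\caption{Summary of results. The lower bounds on running time assume the ETH.}
\label{tab:results}
\end{table}

Our main result strengthens both the hardness theorem and the sub-exponential algorithm of \citet{BLM22} so that they match: under the ETH, the complexity of \DC\ on cographs is $2^{\Theta(n^{2/3})}$. We likewise determine the order of the optimal exponent for each of the two parameters. Cographs have bounded modular-width and clique-width, so our W[1]-hardness results also give a negative answer to the question studied by \citet{BKS25}. The algorithms refine the dynamic program of \citet{BLM22}, and most of the work lies in the lower bounds. These rest on a gadget that prescribes the size of every color class in a given subgraph and bounds its degree. With these two numbers, gadgets of size $O(\rho)$ can name $\rho^2$ different objects.

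We then show that the problem is NP-complete on interval graphs whenever one of $\C,\D$ is fixed to a non-trivial value, just as on split graphs. For fixed $\C\ge2$ this holds even on proper interval graphs. Fixing both parameters makes the problem polynomial on interval graphs \citep{HKS09}, so the classification for that class is complete. Table \ref{tab:results} lists the results.

\section{Preliminaries and Definitions}

Graphs are finite and simple, and $n$ is the number of vertices of the graph to be colored. We write $N[u]$ for the closed neighborhood of $u$. A \emph{non-neighbor} of $u$ is a vertex outside $N[u]$. The \emph{load} of a vertex $u$ in a set $X\ni u$ is $|N[u]\cap X|$. The load of $X$ is the largest load of a vertex in $X$, that is, one more than the maximum degree of the graph induced by $X$. Throughout the paper we put
\[ D=\D+1. \]

\begin{definition}
A $(\C,\D)$-coloring of a graph is a partition of its vertices into $\C$ possibly empty color classes, each of load at most $D$.
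\end{definition}

\DC\ is the problem of deciding whether such a coloring exists. It clearly belongs to NP. When a coloring is given, the load of a vertex means its load in its own class. The following observation also underlies the reductions for split graphs of \citet{BLM22}.

\begin{lemma}\label{lem:sat}
Suppose that a $(\C,\D)$-coloring uses at most $q$ colors on a clique $K$ of size $qD$. Then it uses exactly $q$ colors on $K$, each $D$ times, and no vertex of $K$ has a neighbor of its own color outside $K$.
\end{lemma}

\begin{proof}
No color appears more than $D$ times in a clique. So $q$ colors appear exactly $D$ times each, and every vertex of $K$ reaches load $D$ inside $K$.
\end{proof}

The \emph{join} of vertex-disjoint graphs is their union together with all edges between different graphs. \emph{Cographs} are the graphs built from single vertices by disjoint unions and joins. Such a construction can be found in polynomial time. \emph{Interval graphs} are the intersection graphs of closed intervals of the real line. If the intervals can be chosen so that none properly contains another, the graph is a \emph{proper interval graph}, or equivalently a unit interval graph. See \citet{BLS99} for these facts.

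We use two sources of lower bounds. The first is that, under the ETH, \textsc{3-SAT} with $M$ clauses cannot be solved in time $2^{o(M)}$ \citep{IPZ01}. The second is \BP, which asks whether positive integers $a_1,\dots,a_r$ can be distributed among $k$ bins so that each bin has sum at most $T$.

\begin{theorem}\label{thm:bp}
\BP\ with numbers given in unary is W[1]-hard parameterized by $k$ \citep{JKMS13}. Under the ETH, \BP\ with $k$ bins cannot be solved in time $2^{o(r)}T^{o(k)}$ \citep{BDW26}.
\end{theorem}

In the second statement $k$ is an arbitrarily large constant, so it excludes in particular time $(kT)^{o(k)}$ after polynomial preprocessing. We always assume $\sum_j a_j=kT$, since a larger sum can be rejected and a smaller one can be padded with items of size $1$. Then $r\le kT$, and every bin must have sum exactly $T$.

\section{Hardness on Cographs}

In this section we prove the three lower bounds for cographs. We first introduce an intermediate problem, which is used again in Section \ref{sec:intdef}. We then present the gadget that controls the color classes, and finally combine the two.

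\subsection{An Orientation Problem}

\begin{definition}
An instance of \LO\ is a simple bipartite graph without isolated vertices, whose vertices are called \emph{sites} and whose edges are called \emph{links}, with the following integer data.
\begin{itemize}
\item Each link $e=uv$ has a \emph{weight} $w_e\ge1$ and two \emph{ends} $(e,u)$, $(e,v)$. Each end $(e,v)$ has a \emph{base} $\beta_{e,v}\ge0$, with $\beta_{e,v}+w_e\le3$.
\item Each site has as many \emph{slots} as it has incident links. Each slot has a \emph{value} in $\{0,1,2,3\}$.
\item The sum of all slot values is $\sum_{e=uv}(\beta_{e,u}+\beta_{e,v}+w_e)$.
\end{itemize}
Given an orientation of the links, the \emph{length} of $(e,v)$ is $\beta_{e,v}+w_e$ if $e$ points to $v$, and $\beta_{e,v}$ otherwise. The orientation \emph{fits} if at every site the ends can be matched to the slots so that no length exceeds the value of its slot. The question is whether some orientation fits.
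\end{definition}

By the third condition, in a fitting orientation every length is \emph{equal} to the value of its slot. When the links are ordered as $e_1,\dots,e_L$, the \emph{lifespan} of a site is the interval from the index of its first link to the index of its last link. The \emph{width} of the order is the largest number of lifespans with a common point.

\begin{lemma}\label{lem:lo}
There are polynomial-time reductions to \LO
\begin{itemize}
\item[(a)] from \textsc{3-SAT} with $M$ clauses, producing $O(M)$ sites and links;
\item[(b)] from unary \BP\ with $k$ bins, producing $(kT)^{O(1)}$ links in an order of width at most $k+7$.
\end{itemize}
\end{lemma}

\begin{proof}
Both reductions pass through the following problem, which we call \TC. We are given a list of $m$ triples of elements and a demand $d(x)\ge1$ for each element $x$. We must select triples so that each $x$ is covered exactly $d(x)$ times. We may assume that each $x$ lies in at least $d(x)$ triples and that $\sum_x d(x)=3q$ for an integer $q$. Then $q\le m$.

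Create a site for each triple, a site for each element, and one further site $z$. For each triple $S=\{x_1,x_2,x_3\}$ create four links. The link $Sz$ has weight $3$ and both bases $0$. For $j=1,2,3$, the link $Sx_j$ has weight $1$, base $j-1$ at $S$, and base $0$ at $x_j$. The slots of $S$ have values $0,1,2,3$. An element $x$ has $d(x)$ slots of value $0$, and its other slots have value $1$. The site $z$ has $q$ slots of value $3$, and its other slots have value $0$. The slot values sum to $6m+(3m-3q)+3q=9m$, as do the bases and weights.

Suppose that we have a solution of \TC. For a selected triple $S$, direct $Sz$ to $z$ and the other three links to $S$. For an unselected triple, do the opposite. At every site the lengths are then exactly the slot values.

Conversely, given a fitting orientation, select $S$ if $Sz$ points to $z$. Since lengths equal slot values, the four lengths at $S$ sum to $6$. The bases at $S$ sum to $3$, so the links pointing to $S$ have total weight $3$. Hence the links $Sx_j$ all point to $S$ if $S$ is selected, and all point away from $S$ otherwise. Exactly $d(x)$ ends at $x$ have length $0$, so $x$ lies in exactly $d(x)$ selected triples.

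It remains to produce the instances of \TC. We use the wheel from the standard reduction to \textsc{3-Dimensional Matching} \citep{GJ79}. A \emph{wheel} with \emph{tips} $t_1,\dots,t_{2h}$, which need not be distinct, consists of new elements $g_1,\dots,g_{2h}$ of demand $1$ and the triples $\{g_l,g_{l+1},t_l\}$, where $g_{2h+1}=g_1$. The demands of the new elements are met precisely when we select all the odd triples and no even one, or the reverse.

(a) For a variable with $h$ occurrences, take a wheel with $2h$ new tips. The $j$-th occurrence owns $t_{2j}$ if it is positive and $t_{2j-1}$ if it is negative. For each clause take two new elements $c,c'$, and a triple $\{c,c',t\}$ for each tip $t$ owned by one of its literals. Reading the choice of the odd triples as the value True, we see that the formula is satisfiable if and only if some selection covers every tip at most once and every other element exactly once. We dispose of uncovered tips by the known device of triplication. Take three disjoint copies of the construction, add for each tip the triple of its three copies, and set all demands to $1$. A selection as above, repeated in the three copies, extends to a solution. Conversely, a solution restricts to such a selection in the first copy. There are $O(M)$ triples.

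(b) Take an element $y_i$ of demand $T$ for each bin $i$, an element $x_j$ of demand $1$ for each item $j$, and an element $o$ of demand $(k-1)\sum_j(a_j+1)$. For each pair $(j,i)$ take a wheel with $2(a_j+1)$ tips. Its first tip is $x_j$, its other $a_j$ odd tips are $y_i$, and its even tips are $o$. The demand of $x_j$ says that the odd triples are selected in the wheel $(j,i)$ for exactly one $i$, which we read as placing item $j$ in bin $i$. The demand of $o$ is then met automatically, and the demand of $y_i$ says that bin $i$ has sum $T$.

List the wheels item by item, the triples of each wheel by increasing $l$, and the four links of each triple consecutively. Consider a link of the triple $S=\{g_l,g_{l+1},t_l\}$ of the wheel $(j,i)$. The only sites whose lifespans can contain its index are $S,z,o,x_j,g_1,g_l,g_{l+1}$ and $y_1,\dots,y_k$.
\end{proof}

\subsection{Prescribing the Color Classes}

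Let $\mu$ be an integer and let $H$ be a graph in which every vertex has fewer than $\mu$ non-neighbors. Let $(s_1,\lambda_1),\dots,(s_k,\lambda_k)$ be pairs of integers and $D$ an integer such that
\begin{equation}\label{eq:anchor}
1\le\lambda_i<s_i\le\mu \quad\text{and}\quad D(s_i-\lambda_i)\ge4\mu^2 \quad\text{for all } i,
\qquad \sum_i s_i=|V(H)|.
\end{equation}
In particular $D>4\mu$. The \emph{anchor} $B_i$ is the disjoint union of a clique $K_i$ of size $D-s_i$ and an independent set $I_i$ of size $b_i=s_i-\lambda_i$. Thus $|B_i|=D-\lambda_i$.

\begin{lemma}\label{lem:anchor}
Let $G$ be the join of $H,B_1,\dots,B_k$. The $(k,D-1)$-colorings of $G$ are exactly the partitions into classes $B_i\cup P_i$, where $P_1,\dots,P_k$ partition $V(H)$ and each $P_i$ has size $s_i$ and load at most $\lambda_i$. In such a coloring the vertices of every $K_i$ have load exactly $D$.
\end{lemma}

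\begin{proof}
In a class $B_i\cup P_i$ of this form, the vertices of $K_i$ have load $D$, those of $I_i$ have load $s_i+1\le D$, and those of $P_i$ have load at most $|B_i|+\lambda_i=D$.

For the converse, consider any $(k,D-1)$-coloring. Distribute a weight of $2\mu-b_i>0$ evenly over the vertices of each $B_i$, and give weight $0$ to the vertices of $H$. For a color class $C$, let $w(C)$ be its weight, and put
\[ \ex(C)=|C|-D,\qquad \iso(C)=\sum_i|C\cap I_i|. \]
Every vertex of $C$ has at least $\ex(C)$ non-neighbors in $C$. It follows that
\begin{equation}\label{eq:ex}
\ex(C)\le|C\cap I_i|\le b_i \qquad\text{whenever $C$ meets $B_i$.}
\end{equation}
Indeed, take a vertex of $C\cap B_i$, from $K_i$ if possible. All its non-neighbors in $C$ lie in $I_i$.

\begin{claim}
Every class $C$ satisfies $2\ex(C)+w(C)\le\iso(C)+2\mu$. If equality holds, then $C$ contains some anchor $B_i$, meets no other anchor, and has $\ex(C)=b_i$.
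\end{claim}

\begin{proof}
If $C$ meets no anchor, then $\ex(C)<\mu$ and $w(C)=0$, so the inequality is strict.

If $C$ meets only the anchor $B_i$, then \eqref{eq:ex} gives $2\ex(C)\le\iso(C)+b_i$, while $w(C)\le2\mu-b_i$. Equality in both requires $\ex(C)=b_i$ and $B_i\subseteq C$.

If $C$ meets at least two anchors, then \eqref{eq:ex} gives $2\ex(C)\le\iso(C)$ and $|C|\le D+\mu$. Let $b=\min_i b_i$. Every vertex has weight at most $(2\mu-b)/(D-\mu)$, and $bD\ge4\mu^2$. Therefore
\[ w(C)\le\frac{(D+\mu)(2\mu-b)}{D-\mu}\le\frac{2\mu D-2\mu^2-b\mu}{D-\mu}<2\mu, \]
and the inequality is again strict.
\end{proof}

The graph $G$ has $kD+\sum_i b_i$ vertices, so $\sum_C\ex(C)=\sum_i b_i$. Summed over the $k$ classes, both sides of the claimed inequality equal $2\mu k+\sum_i b_i$. Equality therefore holds for every class. So the classes are $B_i\cup P_i$ with $P_i\subseteq V(H)$ and $|P_i|=D+b_i-|B_i|=s_i$. As $P_i$ is completely joined to $B_i$, its load is at most $D-|B_i|=\lambda_i$.
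\end{proof}

\subsection{The Lower Bounds}

\begin{lemma}\label{lem:main}
Suppose we are given an instance of \LO\ with $L$ links, an integer $\rho\ge1$, and an order of the links of width at most $\rho^2$. In time polynomial in $L$ and $\rho$ we can construct an equivalent instance of \DC\ on a cograph, with $\C=2L$ and $\D=330\rho-1$. If there are at most $\rho^2$ sites, the cograph can be taken to have $O(L\rho)$ vertices.
\end{lemma}

\begin{proof}
Give each site $v$ an \emph{address} $(x_v,y_v)\in\{0,\dots,\rho-1\}\times\{1,\dots,\rho\}$, so that sites with intersecting lifespans have different addresses. Greedy coloring of the lifespans achieves this. If there are at most $\rho^2$ sites, make all addresses distinct.

For an end $(e,v)$, let $X_{e,v}$ be the graph on $4\rho+4x_v+\beta_{e,v}$ vertices that consists of a clique of size $y_v$ and isolated vertices. For a link $e=uv$, let $H_e$ have two components:
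\begin{itemize}
\item the join of $X_{e,u}$ and $X_{e,v}$;
\item a complete bipartite graph with sides of sizes $4\rho$ and $4\rho+w_e$.
\end{itemize}
Then $16\rho\le|V(H_e)|<24\rho$. An orientation of $e$ cuts $H_e$ into two \emph{pieces}. The piece of $(e,v)$ consists of $X_{e,v}$ and one side of the bipartite graph: the larger side if $e$ points to $v$, and the smaller side otherwise. If $(e,v)$ has length $\ell$, its piece has size $8\rho+4x_v+\ell$ and load exactly $y_v$.

Let $H$ be the join of all the $H_e$. For each site $v$ and each of its slots, say of value $\sigma$, take the pair
\[ (s,\lambda)=(8\rho+4x_v+\sigma,\ y_v). \]
These $2L$ pairs satisfy $8\rho\le s<12\rho$ and $s-\lambda\ge7\rho$. Their first coordinates sum to $|V(H)|$, by the last two conditions in the definition of \LO. So \eqref{eq:anchor} holds with $\mu=24\rho$ and $D=330\rho$. Let $G'$ be the join of $H$ and the corresponding anchors. It is a cograph with $O(L\rho)$ vertices.

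Given an orientation, call a bijection from all ends to all slots an \emph{assignment} if it sends each end to a slot whose value is the length of that end and whose site has the same address.

\begin{claim}\label{cl:assign}
The $(\C,\D)$-colorings of $G'$ are exactly the partitions obtained by choosing an orientation and an assignment, and uniting the piece of each end with the anchor of its slot.
\end{claim}

\begin{proof}
Every such partition is a valid coloring by Lemma \ref{lem:anchor}. Conversely, a valid coloring yields a partition of $V(H)$ into parts $P_i$ as in that lemma. Each part has load at most $\rho$. Hence, if a part meets both of two completely joined sets, it has fewer than $\rho$ vertices in each of them.

A part has at least $8\rho$ vertices, so it cannot meet both some $H_e$ and the rest of $H$. Comparing sizes, each $H_e$ is therefore the union of exactly two parts. Each component of $H_e$ was defined as a join of two sets $X,Y$ of size at least $4\rho$. One of the two parts has at least $2\rho$ vertices in $X$, so it misses $Y$. The other part then contains $Y$, so it misses $X$. This applies to both components, and so the two parts are the pieces given by an orientation of $e$.

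We now have a bijection from ends to slots. If an end at $v$ goes to a slot at $v'$, the bound on the load gives $y_v\le y_{v'}$. Each site has equally many ends and slots, so summing over all ends shows that $y_v=y_{v'}$ in every case. If the end has length $\ell$ and the slot has value $\sigma$, the sizes give $4x_v+\ell=4x_{v'}+\sigma$. Since $0\le\ell,\sigma\le3$, we obtain $x_v=x_{v'}$ and $\ell=\sigma$.
\end{proof}

If all addresses are distinct, an orientation has an assignment if and only if it fits, and we output $G'$.

Otherwise we must prevent an end from using a slot of another site with the same address. Give the vertices of $H_{e_t}$ the \emph{time} $t$. For each site $v$, give the anchors of its slots the time at which its lifespan ends. Let $q_t$ be the number of anchors of time at most $t$. For $t=1,\dots,L$, add a clique $Z_t$ of size $q_tD$ and join it to the vertices of $G'$ of time greater than $t$. We output the resulting graph $G$. It is a cograph, because it can be built in $L$ rounds: in round $t$ we join the current graph with $H_{e_t}$ and with each anchor of time $t$, and then take the disjoint union with $Z_t$.

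Suppose that some orientation fits. Assign every end to a slot of its own site, and color $G'$ as in Claim \ref{cl:assign}. The time of each piece is at most the time of its anchor. So the $q_t$ colors of the anchors of time at most $t$ do not occur on vertices of $G'$ of time greater than $t$. We use each of them $D$ times on $Z_t$. There are no edges between different cliques $Z_t$, so the coloring is valid.

Conversely, a valid coloring of $G$ restricts to one of $G'$, and so gives an orientation and an assignment. By Lemma \ref{lem:anchor}, every anchor contains vertices that reach load $D$ within $G'$. Hence $Z_t$ avoids the colors of all anchors of time greater than $t$. By Lemma \ref{lem:sat} it uses all the other $q_t$ colors, and none of them occurs at a time greater than $t$. It follows that a slot of $v$ can only receive an end whose link comes no later than the last link of $v$.

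Let $v_1,v_2,\dots$ be the sites with a given address, in the order of their disjoint lifespans. We have shown that the slots of $v_j$ receive only ends at $v_1,\dots,v_j$. Each site has equally many ends and slots, so by induction on $j$ they receive exactly the ends at $v_j$. Thus the orientation fits.
\end{proof}

\begin{theorem}\label{thm:eth}
Under the ETH, \DC\ cannot be solved on cographs in time $2^{o(n^{2/3})}$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:lo}(a) to a formula with $M$ clauses. Then apply Lemma \ref{lem:main}, with $\rho=O(\sqrt M)$ chosen so that $\rho^2$ is at least the number of sites. The cograph has $n=O(M^{3/2})$ vertices, so time $2^{o(n^{2/3})}$ would be $2^{o(M)}$.
\end{proof}

\begin{theorem}\label{thm:wdef}
\DC\ on cographs is W[1]-hard parameterized by $\D$. Under the ETH it cannot be solved in time $n^{o((\D)^2)}$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:lo}(b), and then Lemma \ref{lem:main} with $\rho=\lceil\sqrt{k+7}\,\rceil$. We obtain $n=(kT)^{O(1)}$ and $(\D)^2=\Theta(k)$. Both statements follow from Theorem \ref{thm:bp}.
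\end{proof}

For the parameter $\C$, it suffices to attach anchors to a graph that \citet{GLS19} used for \textsc{Equitable Coloring}.

\begin{theorem}\label{thm:wcol}
\DC\ on cographs is W[1]-hard parameterized by $\C$. Under the ETH it cannot be solved in time $n^{o(\C)}$.
\end{theorem}

\begin{proof}
Take an instance of \BP\ with $k\ge2$. For each item $j$, form the join of a clique of size $k-1$ and an independent set of size $a_j+1$. Let $H$ be the disjoint union of these graphs. A proper $k$-coloring of the $j$-th component uses one freely chosen color $a_j+1$ times and every other color once. So a packing exists if and only if $V(H)$ can be partitioned into $k$ independent sets of size $T+r$.

Apply Lemma \ref{lem:anchor} with $k$ copies of the pair $(T+r,1)$, with $\mu=|V(H)|=k(T+r)$, and with $D=4\mu^2$. This gives an equivalent instance on a cograph, with $\C=k$ and $n=(kT)^{O(1)}$. Theorem \ref{thm:bp} completes the proof.
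\end{proof}

\section{Algorithms on Cographs}

We now give algorithms that match Theorems \ref{thm:eth} and \ref{thm:wdef}. The description of a coloring by the types of its classes is due to \citet{BLM22}. We make two changes. We merge classes one pair at a time instead of enumerating whole pairings, and we use the fact that the sizes of the classes add up to at most $n$.

\subsection{Algorithm for Small Deficiency}

We may assume $\C,D\le n$. The \emph{type} of a non-empty class $C$ is the pair $(s,\lambda)$, where $s=\min\{|C|,D\}$ and $\lambda$ is the load of $C$. In a valid coloring $1\le\lambda\le s\le D$. The \emph{signature} of a coloring is the multiset of the types of its non-empty classes. Let $\mathcal S$ be the family of all multisets of at most $\C$ such pairs whose first coordinates sum to at most $n$. This family is closed under taking sub-multisets, and it contains the signature of every valid coloring of every induced subgraph.

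\begin{lemma}\label{lem:dp}
\DC\ can be solved on cographs in time $|\mathcal S|^3n^{O(1)}$.
\end{lemma}

\begin{proof}
We follow a construction of the input by binary unions and joins, and compute for each intermediate graph the signatures of its valid colorings. A single vertex has only the signature $\{(1,1)\}$.

Let $G$ be the union or the join of $G_1$ and $G_2$. Uniting a class of $G_1$ of type $(s_1,\lambda_1)$ with a class of $G_2$ of type $(s_2,\lambda_2)$ gives the \emph{merged type} $(\min\{s_1+s_2,D\},\lambda)$. Here $\lambda=\max\{\lambda_1,\lambda_2\}$ for a union, and $\lambda=\max\{\lambda_1+s_2,\lambda_2+s_1\}$ for a join. The merge is \emph{allowed} if $\lambda\le D$. Truncating sizes at $D$ causes no error: in a join, a class of size at least $D$ makes both the true and the computed load exceed $D$.

Define a directed graph on the triples $(S_1,S_2,S)\in\mathcal S^3$, with two kinds of arcs. The first kind moves one type from $S_1$ or $S_2$ to $S$. The second kind deletes one type from each of $S_1,S_2$, provided their merge is allowed, and adds the merged type to $S$. We run a single search from all triples $(S_1,S_2,\emptyset)$ in which $S_1$ and $S_2$ are signatures of valid colorings of $G_1$ and $G_2$.

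The valid colorings of $G$ are obtained from valid colorings of $G_1$ and $G_2$ by allowed merges of disjoint pairs of classes that leave at most $\C$ classes. Therefore $(\emptyset,\emptyset,S)$ is reached if and only if $S$ is the signature of a valid coloring of $G$. Each triple has $n^{O(1)}$ outgoing arcs, which gives the running time.
\end{proof}

There are at most $D^2$ types, so $|\mathcal S|\le(\C+1)^{D^2}$. This proves the following.

\begin{theorem}\label{thm:xp}
\DC\ can be solved on cographs in time $(\C+1)^{3(\D+1)^2}n^{O(1)}$.
\end{theorem}

\subsection{Sub-Exponential Time Algorithm}

\begin{theorem}\label{thm:subexp}
\DC\ can be solved on cographs in time $2^{O(n^{2/3})}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dp} it is enough to bound $|\mathcal S|$. We use the classical estimate for the generating function of plane partitions. At most $s$ types have first coordinate $s$, so for every $\tau>0$,
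\[ |\mathcal S|\,e^{-\tau n}\le\prod_{s\ge1}(1-e^{-\tau s})^{-s}. \]
The logarithm of the product is
\[ \sum_{j\ge1}\frac1j\sum_{s\ge1}se^{-\tau js}
=\sum_{j\ge1}\frac{1}{4j\sinh^2(\tau j/2)}
\le\frac1{\tau^2}\sum_{j\ge1}\frac1{j^3}<\frac2{\tau^2}. \]
Taking $\tau=n^{-1/3}$ gives $|\mathcal S|\le e^{3n^{2/3}}$.
\end{proof}

\section{Interval and Proper Interval Graphs}

This section contains two independent reductions. The first fixes $\D$ and produces interval graphs. The second fixes $\C$ and produces proper interval graphs.

\subsection{Hardness for Bounded Deficiency}\label{sec:intdef}

\begin{theorem}\label{thm:interval}
For every fixed $\D\ge1$, \DC\ is NP-complete on interval graphs.
\end{theorem}

\begin{proof}
We reduce from \LO, which is NP-hard by Lemma \ref{lem:lo}(a). Let $L$ be the number of links and put $\C=2L$. Note that $D\ge2$. Call the two sides of the bipartition left and right, and number the sites of each side $1,2,\dots$ separately. At site number $i$, an end of length $\ell$ or a slot of value $\ell$ has \emph{position} $4i+\ell$. For a link $e$, let $l_e^-<l_e^+$ be the two possible positions of its left end, and $r_e^-<r_e^+$ those of its right end. We create the following intervals.
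\begin{itemize}
\item For each link $e$ there are $2D$ \emph{central} intervals: one copy each of $[-l_e^+,r_e^+]$ and $[-l_e^-,r_e^-]$, and $D-1$ copies each of $[-l_e^+,r_e^-]$ and $[-l_e^-,r_e^+]$.
\item Let $\mathcal R$ be the multiset consisting of the $L$ numbers $r_e^+$ and the positions of the $L$ right slots. Let $f(y)$ be the number of members of $\mathcal R$ smaller than $y$. For each integer $y$ with $1\le y\le4L+4$ there are $Df(y)$ copies of the point $[y,y]$.
\item Symmetrically, the numbers $l_e^+$ and the left slots determine copies of the points $[-y,-y]$.
\end{itemize}
The \emph{right reach} of a color is the largest right endpoint of its central intervals. The \emph{left reach} is defined symmetrically, in absolute value.

Suppose that some orientation fits. We give each link $e$ two colors of its own. The second color goes to $[-l_e^-,r_e^-]$ and to $D-1$ further intervals: the copies of $[-l_e^+,r_e^-]$ if $e$ points left, and the copies of $[-l_e^-,r_e^+]$ if $e$ points right. The first color goes to the other $D$ intervals of $e$. The reaches of the first color are $l_e^+$ and $r_e^+$, and those of the second are the positions of the two ends of $e$. Since lengths equal slot values, the multiset of right reaches is $\mathcal R$. So exactly $f(y)$ colors have right reach less than $y$, and we use each of them on $D$ copies of $[y,y]$. We do the same on the left. Every monochromatic component is now a clique of size $D$.

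For the converse, take a valid coloring. The central intervals form a clique of size $\C D$. By Lemma \ref{lem:sat}, each color has exactly $D$ central intervals, and a copy of $[y,y]$ can only have a color of right reach less than $y$. These copies form a clique, so
\begin{equation}\label{eq:reach}
\text{at least $f(y)$ colors have right reach less than $y$.}
\end{equation}

Take $y=4i$. Then $f(y)$ is twice the number of links whose right site has number less than $i$, so exactly $Df(y)$ central intervals end before $y$. By \eqref{eq:reach}, all of them have colors of right reach less than $y$. As this holds for every $i$, the central intervals of any one color belong to links with the same right site. By symmetry these links also have the same left site. The bipartite graph is simple, so the intervals belong to a single link.

Each link $e$ thus has two colors of its own. Call the color of $[-l_e^+,r_e^+]$ the first, and the other the second. Since $D\ge2$, the second color has a central interval other than $[-l_e^-,r_e^-]$. So it has left reach $l_e^+$ or right reach $r_e^+$, and we direct $e$ to a side where this happens. On both sides, the position of the end of $e$ is then at most the reach of the second color.

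The right reaches of the first colors are the numbers $r_e^+$. Removing them from both counts in \eqref{eq:reach} shows that, for every $y$, at least as many right ends as right slots have position less than $y$. The sites numbered below $i$ contribute equally many ends and slots, so the same inequality holds within site $i$. Matching the ends and slots of that site in sorted order therefore gives each end a slot of value at least its length. The left side is symmetric, and so the orientation fits.
\end{proof}

The coloring built in the forward direction has monochromatic components of size $D$. The proof therefore also shows that coloring interval graphs with monochromatic components of size at most $D$ is NP-complete for every fixed $D\ge2$. The complexity of that problem on interval graphs was left open by \citet{DPR12}.

\subsection{Hardness for Bounded Number of Colors}

As \citet{BLM22} do for split graphs, we start from \textsc{3-Set Splitting}, which is NP-complete \citep{GJ79}. Given three-element subsets $S_1,\dots,S_r$ of $\{1,\dots,m\}$, it asks for a map $\xi:\{1,\dots,m\}\to\{0,1\}$ that is constant on no $S_j$.

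Our graph is a power of a path whose vertices are replaced by cliques, and we view it as a sequence of rows. After some initial rows, a valid coloring must make each row the opposite of the previous one. This carries $\xi$ along the path, and each $S_j$ is tested by adding three vertices to one row. We describe the case of two colors first. Put
\[ p=m+2,\qquad W=4m+4,\qquad D=5W+2, \]
and let $R$ be the least even integer with $R\ge p+3r+3$. The graph $G$ is defined as follows.
\begin{itemize}
\item There is a clique, called \emph{cell} $u$, for each integer $u$ with $-1\le u\le Rp$. Distinct cells $u,v$ are completely joined if $|u-v|\le p$, and are non-adjacent otherwise.
\item \emph{Row} $t$ consists of the cells $tp,\dots,tp+p-1$. For $1\le i\le m$, cell $tp+i$ \emph{represents} the element $i$.
\item Cell $u$ is \emph{heavy}, of weight $2m+3$, if $u\equiv-1$ or $0\pmod{2p}$. It is \emph{medium}, of weight $m+1$, if $u\equiv p-1$ or $p\pmod{2p}$. The remaining cells are those that represent elements, and they have weight $1$.
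\item A cell of weight $w$ has $5w$ vertices, with one exception: for $j=1,\dots,r$, the three cells of the \emph{test row} $p+3j$ that represent the elements of $S_j$ each have one \emph{extra} vertex.
\end{itemize}
The weights have period $2p$, and any $2p$ consecutive cells have total weight $2W$. The \emph{window} of $u$ consists of the $2p$ cells $u-p,\dots,u+p-1$.

\begin{lemma}\label{lem:pf}
If the instance of \textsc{3-Set Splitting} has a solution, then $G$ has a $(2,D-1)$-coloring.
\end{lemma}

\begin{proof}
Let $\xi$ be a solution. We may extend the sequence of cells to all integers, since deleting vertices preserves validity. The colors are the residues modulo $2$. In row $t$, give the first and last cells the color $t$, and give the cell representing $i$ the color $t+\xi(i)$. Cells $u$ and $u+p$ then always have different colors. In rows $0$ and $1$ together, each color has one heavy cell, one medium cell and $m$ cells of weight $1$. By periodicity, each color has weight $W$ in every window.

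The closed neighborhood of a vertex of cell $u$ consists of the window of $u$ and the cell $u+p$, which has the other color. It meets only three consecutive rows, and hence at most one test row. At most two extra vertices of a test row have the same color. So every load is at most $5W+2=D$.
\end{proof}

\begin{lemma}\label{lem:pb}
If $G$ has a $(2,D-1)$-coloring, then the instance of \textsc{3-Set Splitting} has a solution.
\end{lemma}

\begin{proof}
Call cell $u$ \emph{inner} if $p\le u\le(R-1)p$. The vertices of an inner cell have a common closed neighborhood, of size at least $5(2W+1)>2D$. If the cell contained both colors, each color would appear at most $D$ times in this neighborhood, which is impossible. So every inner cell $u$ has a single color $c_u$. Since $5(W+1)>D$,
\begin{equation}\label{eq:weight}
\text{the inner cells $v$ with $|v-u|\le p$ and $c_v=c_u$ have total weight at most $W$.}
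\end{equation}
For $2p\le u\le(R-2)p$, all the cells $u-p,\dots,u+p$ are inner. We call such a $u$ \emph{balanced} if each color has weight exactly $W$ in its window. By \eqref{eq:weight},
\begin{equation}\label{eq:flip}
\text{if $u$ is balanced, then } c_{u+p}\ne c_u.
\end{equation}

\begin{claim}\label{cl:start}
For $2\le t\le R-2$, cell $tp$ is balanced.
\end{claim}

\begin{proof}
We first show that $c_{tp-1}\ne c_{tp}$. If $t$ is even, both cells are heavy, and their total weight $4m+6$ exceeds $W$. If $t$ is odd, both cells are medium, and $t+1\le R-2$. Cell $tp$ is adjacent to the heavy cells $(t+1)p-1$ and $(t+1)p$. These have different colors, so one of them has color $c_{tp}$. If also $c_{tp-1}=c_{tp}$, we obtain weight $2(m+1)+2m+3>W$, contradicting \eqref{eq:weight}.

Every cell in the window of $tp$ is within distance $p$ of both $tp-1$ and $tp$. By \eqref{eq:weight}, each color has weight at most $W$ in this window, whose total weight is $2W$.
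\end{proof}

\begin{claim}\label{cl:all}
Every cell of the rows $p+1,\dots,R-3$ is balanced.
\end{claim}

\begin{proof}
We prove by induction on $i=0,\dots,p-1$ that $tp+i$ is balanced whenever $i+2\le t\le R-3$. The case $i=0$ is Claim \ref{cl:start}. For the step from $i$ to $i+1$, let $i+3\le t\le R-3$ and $u=tp+i$. Both $u-p$ and $u$ are balanced, so two applications of \eqref{eq:flip} give $c_{u+p}=c_{u-p}$. The cells $u-p$ and $u+p$ also have the same weight. The window of $u+1$ arises from that of $u$ by replacing the first of them with the second, so $u+1$ is balanced.
\end{proof}

Let $\xi(i)$ be the color of the cell representing $i$ in row $p+1$. By Claim \ref{cl:all} and \eqref{eq:flip}, in each test row the cells representing the elements are colored according to $\xi$ or to its complement. Suppose that $\xi$ is constant on $S_j$. Then the three extra vertices of row $p+3j$ have the same color. Let $u$ be the cell of one of them. It is balanced, and its window contains its whole row. Its vertices therefore have load at least $5W+3>D$, a contradiction.
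\end{proof}

\begin{theorem}\label{thm:proper}
For every fixed $\C\ge2$, \DC\ is NP-complete on proper interval graphs.
\end{theorem}

\begin{proof}
Represent every vertex of cell $u$ by the interval $[u,u+p]$. This shows that $G$ is a proper interval graph. It has polynomial size, so Lemmas \ref{lem:pf} and \ref{lem:pb} settle the case $\C=2$.

Now let $\C\ge3$. For each odd $t$ with $1\le t\le R-1$, add a clique $Q_t$ of size $(\C-2)D$. Join it to the set $N_t$ of vertices in the cells $(t-1)p-1,\dots,(t+1)p$. Call the resulting graph $G^+$, and note that the sets $N_t$ cover $V(G)$.

To represent $G^+$, give the vertices of $Q_t$ the interval $[tp-\frac12,(t+1)p-\frac12]$. Extend the interval of cell $(t-1)p-1$ by $\frac12$ to the right, and that of cell $(t+1)p$ by $\frac12$ to the left. The extended right endpoints have the form $hp-\frac12$ with $h$ odd, and the extended left endpoints have this form with $h$ even. So no new intersections between cells arise, and $Q_t$ meets exactly the cells of $N_t$ and no other $Q_{t'}$. If we list the cells in order and insert $Q_t$ between cells $tp-1$ and $tp$, both the left and the right endpoints are strictly increasing. Hence $G^+$ is a proper interval graph.

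A $(2,D-1)$-coloring of $G$ extends to $G^+$ by using each of the other $\C-2$ colors $D$ times on every $Q_t$. Conversely, take a $(\C,D-1)$-coloring of $G^+$. The set $N_t$ consists of a window and two further heavy cells, so
\[ |N_t|\ge5(2W+4m+6)=15W+10>3D. \]
Thus $|Q_t\cup N_t|>(\C+1)D$. A color used on $Q_t$ appears at most $D$ times in $Q_t\cup N_t$. Any other color appears there at most $2D$ times, because $N_t$ is the union of two cliques: its cells up to $tp-1$, and its cells from $tp$ on. So at least two colors are missing from $Q_t$. By Lemma \ref{lem:sat} exactly two are missing, and only these two occur on $N_t$.

Finally, $N_t\cap N_{t+2}$ contains the heavy cells $(t+1)p-1$ and $(t+1)p$. They form a clique with more than $D$ vertices, so two colors occur on them. The pair of missing colors is therefore the same for $Q_t$ and $Q_{t+2}$, and hence for all $t$. It follows that only two colors are used on $G$, and Lemma \ref{lem:pb} applies.
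\end{proof}

\section{Conclusions}

Under the ETH, the complexity of \DC\ on cographs is now known up to constant factors in the exponent, whether it is measured by $n$, by $\C$ or by $\D$. On interval graphs, the problem stays NP-complete when either parameter is fixed to a non-trivial value.

Two questions are not answered by our reductions. On proper interval graphs our construction needs $\D$ to grow with the input. The case $\D=1$ is polynomial \citep{DPR12}, but we do not know what happens for fixed $\D\ge2$ when $\C$ is unbounded. Also, our lower bounds for cographs use gadgets whose size and degree can be chosen independently. They do not apply to complete multipartite graphs, where the problem is already NP-hard \citep{BLM22}. What is the optimal running time on that class?

\end{document}
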